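\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\newcommand{\dimH}{\dim_{\rm H}}
\newcommand{\hr}{\hat r}
\newcommand{\A}{\mathcal A}
\newcommand{\N}{\mathbb N}

\begin{document}

\title{A short proof of the uniform recurrence theorem\\ for the beta-transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\beta>1$ and let $T_\beta x=\beta x \bmod 1$ on $[0,1)$. A theorem of Zheng and Wu says that the points with uniform recurrence exponent at least $\hr$ form a set of Hausdorff dimension $\left(\frac{1-\hr}{1+\hr}\right)^2$ for $0\le \hr\le1$, and a countable set for $\hr>1$. We give a short, self-contained proof of this theorem and of its two-parameter refinement, as corrected by Bugeaud. The upper bound comes from one recursive inequality for covering numbers, and the lower bound from one random sequence. No analysis of admissible words is needed.
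\end{abstract}

\section{Introduction}

By Poincar\'e's theorem, almost every orbit of a probability-preserving map of a separable metric space comes back arbitrarily close to its starting point. Boshernitzan \cite{B} estimated how close it comes at infinitely many times. Dirichlet's theorem in Diophantine approximation suggests a uniform version of the question, in which a good return is required before time $N$ for \emph{every} large $N$. For the $\beta$-transformation
$$T_\beta x=\beta x \bmod 1,\qquad x\in[0,1),\quad \beta>1,$$
Bugeaud and Liao \cite{BL} studied uniform approximation of the point $0$, and Zheng and Wu \cite{ZW} studied uniform recurrence through the following exponents.

\begin{definition}
For $x\in[0,1)$ and $n\ge1$, put $d_n(x)=|T_\beta^nx-x|$. Let $r_\beta(x)$ be the supremum of the $r\ge0$ such that $d_n(x)<\beta^{-rn}$ for infinitely many $n$. Let $\hr_\beta(x)$ be the supremum of the $\hr\ge0$ such that $\min_{1\le n\le N}d_n(x)<\beta^{-\hr N}$ for all large $N$.
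\end{definition}

One always has $\hr_\beta(x)\le r_\beta(x)$. Both exponents are infinite if $x$ is periodic, that is, if $d_n(x)=0$ for some $n$. Tan and Wang \cite{TW} proved that $\{x:r_\beta(x)\ge r\}$ has Hausdorff dimension $1/(1+r)$. Our purpose is to give a simpler proof of the main theorem of \cite{ZW}.

\begin{theorem}[Zheng and Wu]\label{t1}
Let $\beta>1$. Lebesgue almost every $x$ satisfies $\hr_\beta(x)=0$. For $\hr>1$, only countably many $x$ satisfy $\hr_\beta(x)\ge\hr$. For $0\le\hr\le1$,
$$\dimH\{x:\hr_\beta(x)\ge\hr\}=\dimH\{x:\hr_\beta(x)=\hr\}=\left(\frac{1-\hr}{1+\hr}\right)^2.$$
\end{theorem}

We also prove the finer statement about the sets
$$R_\beta(\hr,r)=\{x\in[0,1):\hr_\beta(x)=\hr,\ r_\beta(x)=r\}.$$

\begin{theorem}[Zheng and Wu; Bugeaud]\label{t2}
Let $\beta>1$. Lebesgue almost every point lies in $R_\beta(0,0)$. The union of all the sets $R_\beta(\hr,r)$ with $\hr>\frac r{1+r}$ has Hausdorff dimension $0$. For $0<r\le+\infty$ and $0\le\hr\le\frac r{1+r}$,
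$$\dimH R_\beta(\hr,r)=\frac{r-(1+r)\hr}{(1+r)(r-\hr)}.$$
For $r=+\infty$, we read $\frac r{1+r}$ as $1$ and the right-hand side as $0$.
\end{theorem}

\begin{corollary}[Zheng and Wu]\label{cor}
For $0\le r\le+\infty$, the set $\{x:r_\beta(x)=r\}$ has Hausdorff dimension $1/(1+r)$.
\end{corollary}

It is asserted in \cite[Theorem 1.2]{ZW} that $R_\beta(\hr,r)$ is countable for $\hr>\frac r{1+r}$. That assertion is false: using Sturmian words, Bugeaud \cite[Theorem 1.2]{Bu} showed that $R_\beta(1,r)$ is uncountable for uncountably many $r$. The second statement of Theorem \ref{t2} is his replacement for it. He also showed that $\hr_\beta(x)>1$ only for periodic $x$. We reprove both of these positive results.

The closest earlier proof is thus \cite{ZW} together with \cite{Bu}. It describes the three digit patterns that a close return can produce, and counts whole sequences of record returns, with separate arguments when the repeated blocks overlap. For the lower bound it approximates the $\beta$-shift by subshifts of finite type and forbids the words that could create extra returns. Our proof differs in three ways.
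\begin{itemize}
\item For the upper bound we use only \emph{one} return at each scale $N$. It bounds the covering number at scale $N$ by those at earlier scales (Lemma \ref{rec}). Digit patterns, sequences of returns and overlaps never have to be considered, and one lemma serves on both sides of the curve $\hr=\frac r{1+r}$.
\item For the lower bound we choose letters at random in a full shift. Extra returns are excluded by the Borel--Cantelli lemma, using the same measure estimate that gives the dimension.
\item For $\hr>1$ we compute $T_\beta^{n+m}x$ in two ways, where $n$ and $m$ are consecutive record times.
\end{itemize}
Apart from basic properties of Hausdorff dimension, we quote only the Borel--Cantelli lemma and the ordinary mass distribution principle.

Several ingredients are borrowed. Alternating free and prescribed blocks and then maximizing over $r$ is the scheme of \cite{BL}, and the prescribed blocks repeat a prefix as in \cite{ZW}. Lemma \ref{cover} is the usual covering argument for recurrence sets, as in \cite{TW}. Obtaining an exact exponent by discarding a null set is a standard device of metric number theory. Recursions for covering numbers, of a different form, have been used for uniform random coverings \cite{KLP}. The argument for $\hr>1$ is in the spirit of the periodicity theorem of Fine and Wilf \cite{FW}.

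Section 2 proves the facts that we need about cylinders. Theorem \ref{t2} is proved in Section 3 and Theorem \ref{t1} in Section 4.

\section{$\beta$-transformation}

From now on $T=T_\beta$, and $|J|$ is the length of an interval $J$. A \emph{cylinder of order $n$} is a maximal set on which the digits $\lfloor\beta T^{i-1}x\rfloor$, $1\le i\le n$, are constant. The cylinder of order $0$ is $[0,1)$. By induction, a cylinder of order $n$ is an interval $I=[u,v)$ with $|I|\le\beta^{-n}$ on which
$$T^nx=\beta^n(x-u),$$
and the cylinders of order $n+1$ inside $I$ are obtained by cutting $I$ at the points $u+i\beta^{-n-1}$, $i\ge1$, that lie in $I$. We call $I$ \emph{full} if $|I|=\beta^{-n}$.

This description has two immediate consequences. First, $T^nx-x$ has slope $\beta^n-1$ on $I$. So for $n\ge1$ and $\delta>0$,
\begin{equation}\label{int}
\{x\in I:d_n(x)\le\delta\}\ \text{ is an interval of length at most }\ \frac{2\delta}{\beta^n-1}=O(\delta\beta^{-n}).
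\end{equation}
Second, for $y,z\in[0,1)$,
\begin{equation}\label{lin}
\beta^n|y-z|\le\min\{T^ny,T^nz\}\quad\Longrightarrow\quad T^ny-T^nz=\beta^n(y-z).
\end{equation}
Indeed, if $y\le z$, the cylinder of order $n$ containing $z$ starts at $z-\beta^{-n}T^nz\le y$, so it contains $y$.

In the next lemma, part (a) is R\'enyi's counting argument \cite{R}. Part (b) is a weak substitute for the theorem of Bugeaud and Wang \cite{BW} on the distribution of full cylinders.

\begin{lemma}\label{cyl}
{\rm(a)} There are $O(\beta^n)$ cylinders of order $n$. The number $F_n$ of full ones satisfies $\limsup_{n\to\infty}F_n^{1/n}=\beta$.

{\rm(b)} An interval $J\subseteq[0,1)$ meets at most $(N+1)(\beta^N|J|+1)$ cylinders of order $N$.
\end{lemma}

\begin{proof}
(a) Let $C_n$ be the number of cylinders of order $n$. When a cylinder is cut, every piece except possibly the last is full, so $C_n\le C_{n-1}+F_n$. Comparing lengths gives $F_n\le\beta^n\le C_n$. Both claims follow from $\beta^n\le C_n\le 1+F_1+\dots+F_n$.

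(b) After subdividing $J$, it suffices to prove the bound $N+1$ when $|J|<\beta^{-N}$. Let $j<N$. The cut points in a cylinder $[u,v)$ of order $j$ are more than $|J|$ away from $u$ and from each other. So $J$ contains at most one of them, and none if $u\in J$. At most one cylinder of order $j$ meets $J$ and has $u\notin J$. Hence the number of cylinders meeting $J$ grows by at most one from order $j$ to order $j+1$.
\end{proof}

Finally we recall the mass distribution principle \cite[Section 4.1]{F}. Suppose that $\mu$ is a Borel probability measure, $\mu(A)=1$, and $\mu(J)=O(|J|^s)$ for all short intervals $J$. Then $\dimH A\ge s$.

\section{Proof of Theorem \ref{t2}}

We begin with two lemmas that give all the upper bounds. For $s>0$, call a set $E\subseteq[0,1)$ \emph{$s$-small} if it meets $O(\beta^{sn})$ cylinders of order $n$. By Lemma \ref{cyl}(a), $[0,1)$ is $1$-small.

\begin{lemma}\label{cover}
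If $E$ is $s$-small and $0<c\le+\infty$, then $\dimH\{x\in E:r_\beta(x)\ge c\}\le s/(1+c)$.
\end{lemma}

\begin{proof}
Let $0<c'<c$. Every point of the set lies in $\{x\in E:d_n(x)\le\beta^{-c'n}\}$ for infinitely many $n$. By (\ref{int}), the latter set is covered by $O(\beta^{sn})$ intervals of length $O(\beta^{-(1+c')n})$. The series $\sum_n\beta^{sn-(1+c')nt}$ converges for $t>s/(1+c')$, so the dimension is at most $s/(1+c')$. Let $c'\to c$.
\end{proof}

In particular,
\begin{equation}\label{asym}
\dimH\{x:r_\beta(x)\ge c\}\le\frac1{1+c}\qquad(0<c\le+\infty).
\end{equation}

For real $a\ge0$ and $b>0$, put
$$\sigma(a,b)=\max\Big\{0,\ 1-\frac{ab}{b-a}\Big\}\ \text{ if }a<b,\qquad \sigma(a,b)=0\ \text{ if }a\ge b,\qquad D(a,b)=\frac{\sigma(a,b)}{1+b}.$$
The function $\sigma$ is continuous and vanishes exactly when $a\ge\frac b{1+b}$. For $\hr\le\frac r{1+r}$, the number $D(\hr,r)$ is the dimension stated in Theorem \ref{t2}.

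\begin{lemma}\label{rec}
If $s>\sigma(a,b)$, then $\{x:\hr_\beta(x)\ge a,\ r_\beta(x)\le b\}$ is covered by countably many $s$-small sets.
\end{lemma}

\begin{proof}
If $a=0$, then $s>1$ and $[0,1)$ is $s$-small. If $a>b$, the set is empty. So let $0<a\le b$. Choose $0<a'<a$ and $b'>b$ with $\sigma':=\sigma(a',b')<s$, and then choose $\theta\in(a'/a,1)$.

Let $x$ belong to the set. Since $a'/\theta<\hr_\beta(x)$, for every large $N$ there is $n\le\theta N$ with $d_n(x)\le\beta^{-a'N}$. As $x$ is not periodic, $n\to\infty$ with $N$. Since $r_\beta(x)<b'$, we also have $d_n(x)\ge\beta^{-b'n}$ for large $N$, and so $n\ge a'N/b'$. Thus $x$ lies in one of the sets
$$E_K=\big\{x:\text{ for all }N\ge K\text{ there is }n\in[a'N/b',\,\theta N]\text{ with }d_n(x)\le\beta^{-a'N}\big\},\qquad K\in\N.$$

We show that $E_K$ is $s$-small. Let $Z_n$ be the number of cylinders of order $n$ that meet $E_K$. Let $N\ge K$ and $n\in[a'N/b',\theta N]$. Then $N-n\le\frac{b'-a'}{b'}N$, so
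$$N-n-a'N\le\Big(1-\frac{a'b'}{b'-a'}\Big)(N-n)\le\sigma'(N-n).$$
By (\ref{int}), the points of $E_K$ with $d_n(x)\le\beta^{-a'N}$ lie in $Z_n$ intervals of length $O(\beta^{-n-a'N})$. By Lemma \ref{cyl}(b), the last inequality and $\sigma'\ge0$, each of these intervals meets $O(N\beta^{\sigma'(N-n)})$ cylinders of order $N$. Hence, for a constant $C$,
$$Z_N\le CN\sum_{1\le n\le\theta N}\beta^{\sigma'(N-n)}Z_n .$$
For $Y_n=\beta^{-sn}Z_n$ this gives
$$Y_N\le CN^2\beta^{-(s-\sigma')(1-\theta)N}\max_{n<N}Y_n .$$
The factor before the maximum is less than $1$ for large $N$. So $(Y_n)$ is bounded.
\end{proof}

Combining the two lemmas and letting $s$ decrease to $\sigma(a,b)$, we obtain
\begin{equation}\label{up}
\dimH\{x:\hr_\beta(x)\ge a,\ c\le r_\beta(x)\le b\}\le\frac{\sigma(a,b)}{1+c}\qquad(a\ge0,\ 0<c\le b<+\infty).
\end{equation}

\subsection{The case $r=\hr=0$}

By (\ref{asym}), each set $\{x:r_\beta(x)\ge1/k\}$ has dimension less than $1$, so it is Lebesgue null. Hence $\hr_\beta(x)=r_\beta(x)=0$ almost everywhere.

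\subsection{The case $\hr>\frac r{1+r}$}

The points with $r_\beta(x)=+\infty$ form a set of dimension $0$ by (\ref{asym}). For any other point with $\hr_\beta(x)>r_\beta(x)/(1+r_\beta(x))$, there are positive rationals $a,b$ with
$$a\le\hr_\beta(x)\le r_\beta(x)\le b\qquad\text{and}\qquad a>\frac b{1+b}.$$
For each of these countably many pairs, (\ref{up}) with $c=a$ gives dimension $0$.

\subsection{The case $0\le\hr\le\frac r{1+r}$, $0<r\le+\infty$}

\subsubsection{The upper bound}

For $r=+\infty$ the dimension is $0$ by (\ref{asym}). Assume from now on that $r<+\infty$. Taking $a=\hr$ and $b=c=r$ in (\ref{up}) gives $\dimH R_\beta(\hr,r)\le D(\hr,r)$.

\subsubsection{Construction of a measure}

Fix $M$ with $q:=F_M-1\ge2$, and put $B=\beta^M$. Implied constants may now depend on $M$, $r$ and $\hr$. Discard the rightmost full cylinder of order $M$, and let $\A$ be the set of left endpoints of the other $q$. The elements of $\A$ lie in $[0,1-2/B]$ and are at least $1/B$ apart. For $\omega\in\A^\N$, put
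$$\pi(\omega)=\sum_{i\ge1}\omega_iB^{1-i}\in[0,1-1/B).$$
If $S$ denotes the shift, then $\pi(\omega)=\omega_1+\pi(S\omega)/B$. This point lies in the full cylinder $[\omega_1,\omega_1+1/B)$, so $T^M\pi(\omega)=\pi(S\omega)$. We deduce two facts.
\begin{itemize}
\item[(i)] If $\omega$ and $\omega'$ share their first $j$ letters, then $\pi(\omega)$ and $\pi(\omega')$ lie in the same cylinder of order $Mj$.
\item[(ii)] If they first differ at position $j$, then $|\pi(\omega)-\pi(\omega')|>B^{1-j}\big(\frac1B-\frac1B(1-\frac1B)\big)=B^{-j-1}$.
\end{itemize}

Let $\lambda_k=1/\hr$ if $\hr>0$, and $\lambda_k=k+1/r$ if $\hr=0$. Starting from $p_1=0$, define
$$n_k=p_k+k^2,\qquad \ell_k=\lceil rn_k\rceil,\qquad m_k=n_k+\ell_k,\qquad p_{k+1}=\lceil\lambda_k\ell_k\rceil .$$
Since $\lambda_k\ge1+1/r$, we have $p_k<n_k<m_k\le p_{k+1}$. Also $1+r\le n_{k+1}/n_k=O(k)$. Therefore
\begin{equation}\label{seq}
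k^2=o(n_k),\qquad\log n_k=O(k\log k),\qquad\frac{\ell_k}{n_k}\to r,\qquad\frac{\ell_k}{n_{k+1}}\to\hr .
\end{equation}

Call a position $i\ge1$ \emph{free} if it lies in none of the intervals $(n_k,m_k]$, and let $f(j)$ be the number of free positions in $[1,j]$. Build a random $\omega\in\A^\N$ from left to right. At free positions choose the letters independently and uniformly, and put
$$\omega_i=\omega_{i-n_k}\qquad\text{for }n_k<i\le m_k .$$
Let $\mu$ be the law of $\pi(\omega)$. There are $q^{f(j)}$ possible prefixes of length $j$, all equally likely. So by (ii),
\begin{equation}\label{mass}
\mu(J)\le q^{-f(j)}\qquad\text{for every interval $J$ with }|J|\le B^{-j-1}.
\end{equation}

\begin{lemma}\label{exact}
We have $\mu(R_\beta(\hr,r))=1$.
\end{lemma}

\begin{proof}
The sequences $\omega$ and $S^{n_k}\omega$ share their first $\ell_k$ letters. By (i), $x=\pi(\omega)$ satisfies $d_{Mn_k}(x)\le B^{-\ell_k}$. This return can be used for every $N\in[Mn_k,Mn_{k+1})$, so (\ref{seq}) gives $r_\beta(x)\ge r$ and $\hr_\beta(x)\ge\hr$.

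For the reverse inequalities put $h_k=\ell_k+k^2$. Let $Mp_k<n\le Mp_{k+1}$ and $j=\lceil n/M\rceil$, so that $p_k<j\le p_{k+1}$. The interval $(j,n_{k+1}]$ contains at least $k^2$ free positions and at most $\ell_k$ other positions. Hence $f(j+h_k)\ge f(j)+k^2$.

By (i), $\mu$ is carried by at most $q^{f(j)}$ cylinders of order $n$. By (\ref{int}), in each of them the condition $d_n(x)\le B^{-h_k}$ defines an interval of length $O(B^{-j-h_k})$. Cutting it into boundedly many pieces and applying (\ref{mass}), we get
$$\mu\{x:d_n(x)\le B^{-h_k}\}=O\big(q^{f(j)-f(j+h_k)}\big)=O\big(q^{-k^2}\big).$$
By (\ref{seq}), $\sum_kp_{k+1}q^{-k^2}<\infty$. The Borel--Cantelli lemma shows that, for $\mu$-almost every $x$ and all large $k$,
\begin{equation}\label{far}
d_n(x)>B^{-h_k}\qquad\text{for }Mp_k<n\le Mp_{k+1}.
\end{equation}
Thus $r_\beta(x)\le\lim h_k/p_k=r$, and in particular no $d_n(x)$ vanishes. Since $h_k$ increases to infinity, the inequality in (\ref{far}) then holds for all $1\le n\le Mp_{k+1}$ once $k$ is large. Taking $N=Mp_{k+1}$ gives $\hr_\beta(x)\le\lim h_k/p_{k+1}=\hr$.
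\end{proof}

\subsubsection{The lower bound}

The ratio $f(j)/j$ does not decrease at free positions and does not increase at the others. So its lower limit can be computed along $j=m_k$. By (\ref{seq}), $\ell_{k-1}/\ell_k\to\hr/r<1$, and hence $(\ell_1+\dots+\ell_k)/\ell_k\to r/(r-\hr)$. Therefore
$$\liminf_{j\to\infty}\frac{f(j)}j=1-\lim_{k\to\infty}\frac{\ell_1+\dots+\ell_k}{m_k}=1-\frac r{r-\hr}\cdot\frac r{1+r}=D(\hr,r).$$
By (\ref{mass}), $\mu(J)=O(|J|^{s\log q/\log B})$ for every $s<D(\hr,r)$. Lemma \ref{exact} and the mass distribution principle give
$$\dimH R_\beta(\hr,r)\ge\frac{\log(F_M-1)}{M\log\beta}\,D(\hr,r).$$
By Lemma \ref{cyl}(a), the fraction tends to $1$ along a sequence of values of $M$. This proves Theorem \ref{t2}. Corollary \ref{cor} follows from its case $\hr=0$ and (\ref{asym}). \qed

\section{Proof of Theorem \ref{t1}}

The statement on Lebesgue measure, and with it the case $\hr=0$, was proved in Section 3.1.

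Let $0<\hr\le1$, and put $\Delta=\big(\frac{1-\hr}{1+\hr}\big)^2$. For $0<r<+\infty$ with $\hr\le\frac r{1+r}$, we have
\begin{equation}\label{max}
\Delta-D(\hr,r)=\frac{\big((1-\hr)r-2\hr\big)^2}{(1+\hr)^2(1+r)(r-\hr)}\ge0 .
\end{equation}
For the other $r>0$ we have $D(\hr,r)=0$. So $D(\hr,r)\le\Delta$ in all cases.

Fix $\tau>1$. A point with $\hr_\beta(x)\ge\hr$ has either $r_\beta(x)=+\infty$ or $\tau^{j-1}\le r_\beta(x)\le\tau^j$ for some $j\in\mathbb Z$. The points of the first kind form a set of dimension $0$. By (\ref{up}), those belonging to a given $j$ form a set of dimension at most
$$\frac{\sigma(\hr,\tau^j)}{1+\tau^{j-1}}\le\tau D(\hr,\tau^j)\le\tau\Delta .$$
Letting $\tau\to1$ gives $\dimH\{x:\hr_\beta(x)\ge\hr\}\le\Delta$. This settles the case $\hr=1$, where $\Delta=0$. For $\hr<1$, take $r=2\hr/(1-\hr)$, which satisfies $\hr\le\frac r{1+r}$. By Theorem \ref{t2} and (\ref{max}),
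$$\dimH\{x:\hr_\beta(x)=\hr\}\ge\dimH R_\beta(\hr,r)=\Delta .$$

It remains to treat $\hr>1$. A cylinder of order $n\ge1$ contains at most one fixed point of $T^n$, so there are countably many periodic points. The following lemma, whose statement is \cite[Theorem 1.3]{Bu}, therefore completes the proof.

\begin{lemma}
If $\hr_\beta(x)>1$, then $x$ is periodic.
\end{lemma}

\begin{proof}
Suppose not. Then $x>0$, and the numbers $d_n(x)$ are positive with infimum $0$. Let $t_1=1$, and let $t_{k+1}$ be the least $n>t_k$ with $d_n(x)<d_{t_k}(x)$. Put $e_k=T^{t_k}x-x$. The definition of $\hr_\beta(x)$, applied with $N=t_{k+1}-1$, gives
\begin{equation}\label{small}
\beta^{t_{k+1}}|e_k|\to0 .
\end{equation}

Let $k$ be large, and write $n=t_k$, $m=t_{k+1}$ and $w=T^{n+m}x$. Then $T^nx$ and $T^mx$ are close to $x>0$, while $\beta^n|e_{k+1}|$ and $\beta^m|e_k|$ are close to $0$. We claim that
$$w<\beta^n|e_{k+1}|.$$
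Otherwise (\ref{lin}) applies to the points $T^mx$ and $x$ at order $n$, and gives
$$w=x+e_k+\beta^ne_{k+1}.$$
So $w$ is close to $x$ as well. Then (\ref{lin}) applies to $T^nx$ and $x$ at order $m$, and gives
$$w=x+e_{k+1}+\beta^me_k .$$
Hence $(\beta^n-1)e_{k+1}=(\beta^m-1)e_k$. This is impossible because $n<m$ and $|e_{k+1}|<|e_k|$, and the claim follows.

Since $Ty\le\beta y$ for all $y$, the claim yields
$$T^jx\le\beta^{t_{k+2}}|e_{k+1}|\qquad\text{for }t_k+t_{k+1}\le j\le t_{k+1}+t_{k+2}.$$
These ranges cover all large $j$, so $T^jx\to0$ by (\ref{small}). This contradicts $T^{t_k}x\to x>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B} M. Boshernitzan, \emph{Quantitative recurrence results}, Invent. Math. 113 (1993), 617--631.

\bibitem{Bu} Y. Bugeaud, \emph{Remarks on uniform recurrence properties for beta-transformation}, arXiv:2512.02620 (2025).

\bibitem{BL} Y. Bugeaud and L. Liao, \emph{Uniform Diophantine approximation related to $b$-ary and $\beta$-expansions}, Ergodic Theory Dynam. Systems 36 (2016), 1--22.

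\bibitem{BW} Y. Bugeaud and B.-W. Wang, \emph{Distribution of full cylinders and the Diophantine properties of the orbits in $\beta$-expansions}, J. Fractal Geom. 1 (2014), 221--241.

\bibitem{F} K. Falconer, \emph{Fractal Geometry: Mathematical Foundations and Applications}, Wiley, 1990.

\bibitem{FW} N. J. Fine and H. S. Wilf, \emph{Uniqueness theorems for periodic functions}, Proc. Amer. Math. Soc. 16 (1965), 109--114.

\bibitem{KLP} H. Koivusalo, L. Liao and T. Persson, \emph{Uniform random covering problems}, Int. Math. Res. Not. (2023), 455--481.

\bibitem{R} A. R\'enyi, \emph{Representations for real numbers and their ergodic properties}, Acta Math. Acad. Sci. Hungar. 8 (1957), 477--493.

\bibitem{TW} B. Tan and B.-W. Wang, \emph{Quantitative recurrence properties for beta-dynamical system}, Adv. Math. 228 (2011), 2071--2097.

\bibitem{ZW} L. Zheng and M. Wu, \emph{Uniform recurrence properties for beta-transformation}, Nonlinearity 33 (2020), 4590--4612; arXiv:1906.07995.

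\end{thebibliography}

\end{document}
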